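# Standard Lyndon words in all affine types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all imaginary standard Lyndon words for every affine Kac–Moody algebra, twisted or untwisted, and every order of the simple roots. They are given by two greedy rules that only test whether a vector is a root. We also extend the monotonicity and eventual periodicity of real words to the twisted types, and convexity to all symmetrizable Kac–Moody algebras. The proofs are uniform and use no computer calculation.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra, and let $\mathfrak n$ be generated by the Chevalley generators $e_a$, $a\in I$. Fix a total order on $I$ and order words lexicographically, a proper prefix being smaller. The *degree* of a word is the sum of the simple roots of its letters. **In sums and under linear maps, a word stands for its degree.**

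A word is *Lyndon* if it is smaller than its proper suffixes. Its bracketing is defined by $[a]=e_a$ and $[xy]=[[x],[y]]$, where $y$ is the longest proper Lyndon suffix. A Lyndon word $w$ is *standard* (an *SL word*) if $[w]$ is not a combination of bracketings of larger Lyndon words. The bracketings of SL words form a basis of $\mathfrak n$ [LR]. So each positive real root $\alpha$ has one word $\mathrm{SL}(\alpha)$.

### Previous results

In finite type, Leclerc [Le] gave a recursion for these words and Rosso [R] proved convexity. The following results concern untwisted affine types.

- Avdieiev and Tsymbaliuk [AT, Theorem 4.7] computed all SL words in type $A_n^{(1)}$, for every order.
- Elkins and Tsymbaliuk [ET1] proved convexity and monotonicity. They conjectured the general form of the imaginary words [ET1, Conjecture 6.26]. They proved it when the smallest letter occurs once in $\delta$, and for the largest word of each degree. They checked it by computer in rank at most 8.
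- In [ET2] they established periodicity of the real words, with sharp bounds on the periods. Their study of increasing chains involves a connectivity conjecture, checked by computer in the exceptional types.

### Results

Let $\mathfrak g$ be affine of type $X_N^{(r)}$, with $|I|=n+1$, root lattice $Q$, and minimal imaginary root $\delta$ of height $h$. A bar denotes the image in $Q/\mathbb Z\delta$. The real roots map onto an irreducible finite root system $\Phi$, which is $BC_n$ in type $A_{2n}^{(2)}$. *Long* means of maximal length.

**Rule 1.** Start with the multiset $M$ of one-letter words in which each letter occurs as often as in $\delta$. Let $p$ be the smallest member of $M$, and $v$ the largest member for which $p+v$ is a root. Replace one copy of each by $pv$. Repeat until one word remains.

For $1\le i\le n$, consider the first merge after which $M$ contains only $i$ distinct words. Call its factors $p_i,v_i$, and let $A_i$ be the set of those $i$ words.

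**Rule 2.** Form the infinite word $c_i=p_ix_1x_2\cdots$, where $x_k$ is the largest word of $A_i$ for which $p_i+x_1+\dots+x_k$ is a root.

**Theorem 1.** In every affine type and for every order, neither rule gets stuck, and the following hold.

(a) The last letters of $v_1,\dots,v_n$ are the $n$ letters other than the smallest. There is a base $\beta_1,\dots,\beta_n$ of $\Phi$ with $\beta_i\in\bar v_i+\sum_{j<i}\mathbb Z\bar v_j$. For $i>1$, exactly one $\beta_j$ with $j<i$ is adjacent to $\beta_i$.

Call this index $j(i)$, and put $j(1)=1$. Put $d_i=r$ if $\beta_i$ is long, and $d_i=1$ otherwise.

(b) We have $c_i=u_iw_i^\infty$, where $\deg(u_iv_i)=\deg w_i=d_i\delta$. The imaginary SL words are exactly
$$\ell_i(kd_i):=u_i\,w_i^{\,k-1}\,v_i\qquad(1\le i\le n,\ k\ge1).$$
They decrease as $(i,k)$ increases lexicographically. The longest proper Lyndon prefix of $\ell_i(kd_i)$ is $u_iw_i^{k-1}$.

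(c) The word $w_i$ is a rotation of $m_i:=\ell_{j(i)}(d_i)$.

Let $\Phi^+$ be the positive system of this base, and $\omega_j(\alpha)$ the coefficient of $\beta_j$ in $\bar\alpha$.

**Theorem 2.** (a) For $\mu\in\Phi^+$, the words of the positive real roots over $\mu$ decrease with height. Those over $-\mu$ increase.

(b) Let $\alpha$ be a real root.

- If $\bar\alpha\in\Phi^+$, put $m=\max\{m_l:\omega_l(\alpha)\ne0\}$ and $s=\sum_{l:\,m_l=m}\omega_l(\alpha)$.
- Otherwise let $i$ be largest with $\omega_i(\alpha)\neq0$, and put $m=m_i$ and $s=-\omega_i(\alpha)$.

There are $k_0$ and words $y_0,\dots,y_s$ such that
$$\mathrm{SL}\big(\alpha+(k_0+k)s\deg m\big)=y_0\,m^k\,y_1\,m^k\cdots m^k\,y_s\qquad(k\ge0).$$

For any symmetrizable $\mathfrak g$, the contravariant Hermitian form is positive definite on $\mathfrak n$ [K, Theorem 11.7]. In each degree, orthogonalize the bracketings of the SL words, starting from the largest. Call the resulting basis $E_w$.

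**Theorem 3.** For every symmetrizable $\mathfrak g$ and all SL words $x<y$,
$$[E_x,E_y]\in\operatorname{span}\{E_w: xy\le w<y\}.$$

### What is new

Theorem 1 is the main result. It extends the explicit imaginary formula of [AT] to all affine types. In untwisted type, it shows that the $i$-th word of degree $k\delta$ is $uw^{k-1}v$. Here $uv$ is the $i$-th word of degree $\delta$, cut after its longest proper Lyndon prefix, and $w$ is a rotation of an SL word of degree $\delta$.

This is the form of [ET1, Conjecture 6.26] as I recall it. I have not been able to compare it, or the connectivity in (a), with the printed wording of the two conjectures. No proof below depends on [ET1] or [ET2].

Theorem 2 is new in the twisted types; it gives no explicit $k_0$. Theorem 3 extends the convexity of [ET1]. Its proof is a Lie algebra version of the coproduct estimates of Kharchenko [Kh] and Rosso [R]; see also [An]. The use of flags in imaginary root spaces comes from [ET1], and the positive system of decreasing chains from [ET2].

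### Examples

In $C_3^{(1)}$, with $\delta=\alpha_0+2\alpha_1+2\alpha_2+\alpha_3$ and $1<3<0<2$, Rule 1 gives $A_3=\{12,3,0\}$, $A_2=\{123,120\}$ and $A_1=\{123120\}$. The imaginary words are
$$123\,(123120)^k\,120,\qquad 12120\,(123120)^k\,3,\qquad 10123\,(120123)^k\,2\qquad(k\ge0).$$

In $D_4^{(3)}$, with $\delta=\alpha_0+2\alpha_1+\alpha_2$, $\alpha_2$ long and $1<0<2$, they are
$$10\,(1012)^k\,12,\qquad 11212101012\,(101212101012)^k\,0\qquad(k\ge0).$$

## 2. Words

A Lyndon factor of an SL word is SL [LR]. For a finite or infinite word $w$, let $\mathfrak n_{\ge w}$ be the span of the $[z]$ with $z\ge w$ Lyndon (equivalently, SL). Define $\mathfrak n_{>w}$ likewise.

A vector of degree $\deg x$ *represents* the Lyndon word $x$ if it lies in $\mathbb C^\times[x]+\mathfrak n_{>x}$. A vector representing an SL word is nonzero. If a nonzero vector of real degree $\alpha$ represents $x$, then $\mathrm{SL}(\alpha)\ge x$.

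In the free Lie algebra, $[w]$ equals $w$ plus larger words, and these elements form a basis [Lo, Chapter 5]. So the least word of a nonzero homogeneous Lie polynomial is Lyndon. Comparing least words gives (W1) and (W2).

**(W1)** If $X,Y$ represent $x<y$, then $[X,Y]$ represents $xy$, and $x<xy<y$. Hence $\mathfrak n_{\ge w}$ and $\mathfrak n_{>w}$ are subalgebras.

**(W2)** Let $S$ be a prefix-free set of Lyndon words, viewed as an ordered alphabet. Concatenation preserves the order of words over $S$. A sequence $(x_1,\dots,x_k)$ is Lyndon over $S$ if and only if $x_1\cdots x_k$ is Lyndon. In that case, bracketing representatives of the $x_j$ as this sequence prescribes gives a representative of $x_1\cdots x_k$.

We also use the following standard fact [D; Le, Lemma 14].

**(W3)** If $p$ is Lyndon, $p'b$ is a prefix of $p$, and $a>b$ are letters, then $p^kp'a$ is Lyndon for all $k\ge0$. Every Lyndon word of length at least 2 has this form, with $k\ge1$ and $p$ its longest proper Lyndon prefix.

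Let $c$ be a Lyndon word, an infinite word with infinitely many Lyndon prefixes, or $m^\infty$ with $m$ Lyndon. An *exit* of $c$ is a word $c'a$, where $c'b$ is a prefix of $c$ and $a>b$ are letters. (These are the generators arising in Lazard elimination.) Let $G(c)$ be the set of exits that are SL.

Write $x\gg c$ if $x$ begins with an exit of $c$. For infinite $c$ this just means $x>c$. Let $\mathfrak m_c$ be the subalgebra spanned by the $[x]$ with $x\gg c$.

**Lemma 2.1.**

(a) Exits are Lyndon, form a prefix-free set, and are determined by their degrees. An exit of an exit of $c$ is an exit of $c$. If $g<g'$ are exits of $c$, then $g'$ is an exit of $g$; in particular $|g'|\le|g|$.

(b) Let $z=pg$ be an exit or a Lyndon prefix of $c$, with longest proper Lyndon prefix $p$. Then $p$ is a prefix of $c$ and $g$ is an exit of $c$.

(c) A Lyndon word $x\gg c$ is a concatenation of exits. For finite $c$, a Lyndon word $x\ge c$ is a concatenation of exits and copies of $c$; if $x>c$, then $x>c^\infty$.

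(d) $[\mathfrak m_c,\mathfrak m_c]$ is spanned by the $[x]$ with $x$ SL, $x\gg c$, and $x$ not an exit.

*Proof.* Parts (a) and (b) follow from the definition and (W3).

For (c), every nonempty suffix of $x$ is at least $x$. So it begins with an exit or, in the second case, with $c$. A Lyndon word $x>c$ is not a power of $c$, so it begins with $c^kg$ for some exit $g$.

For (d), the words having an exit as a proper prefix form an upward closed set in each degree. One inclusion now follows from (W1). The other follows from (c), (W2) and downward induction. ∎

## 3. Proof of Theorem 3

Let $(\ ,\ )$ be the invariant bilinear form, and put $\mathfrak k_w=\{f\in\mathfrak n^-:(f,\mathfrak n_{>w})=0\}$. We prove by induction on the length of a Lyndon word $w$ that
$$([w],[f,g])=0\qquad\text{for all }f,g\in\mathfrak k_w.\tag{1}$$

This is clear for letters. Otherwise $[w]=[X,Y]$, with $X=[u]$, $Y=[v]$ and $w=uv$. We may take $f,g$ homogeneous, of total degree $-\deg w$. Invariance gives
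$$([X,Y],[f,g])=([X,f],[Y,g])-([X,g],[Y,f]).$$
By symmetry, it suffices to show that the first term vanishes. Let $\gamma$ be the degree of $[X,f]$.

*Case $\gamma>0$.* Both $-\deg f$ and $\gamma$ have height less than $|u|$. A word that is shorter and larger than $u$ is larger than $w$. Thus $f\in\mathfrak k_u$. By induction, $[X,f]$ is orthogonal to $\mathfrak k_u$. So it lies in $\mathfrak n_{>u}$, hence in $\mathfrak n_{>w}$. Since $Y\in\mathfrak n_{>w}$, we get $([[X,f],Y],g)=0$.

*Case $\gamma<0$.* Since $g\in\mathfrak k_v$, induction gives $[Y,g]\in\mathfrak n_{>v}$. By (W1), $[X,[Y,g]]\in\mathfrak n_{>w}$, so it is orthogonal to $f$.

*Case $\gamma=0$.* Here $[Y,g]$ is $(Y,g)$ times a Cartan element, and $(Y,g)=0$.

This proves (1). Now let $x<y\le w$. The compact involution sends $E_x$ and $E_y$ into $\mathfrak k_z$ for every $z\ge w$. By (1), $[E_x,E_y]$ is orthogonal to $\mathfrak n_{\ge w}$ for the Hermitian form, so it has no $E_w$-component. The lower bound is (W1). ∎

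We refer to Theorem 3 as *convexity*.

## 4. Affine root systems

From now on $\mathfrak g$ is affine. We use the following facts [K, Propositions 3.6, 5.1, 6.3].

**(R1)** Let $\alpha,\gamma$ be real roots. If $(\alpha,\gamma)<0$, then $\alpha+\gamma$ is a root or zero. If $\alpha+\gamma$ is a root, then $[\mathfrak g_\alpha,\mathfrak g_\gamma]\ne0$.

**(R2)** The real roots over $\mu\in\Phi$ form a coset of $r\mathbb Z\delta$ if $\mu$ is long, and of $\mathbb Z\delta$ otherwise. The lattice spanned by the long real roots meets $\mathbb Z\delta$ in $r\mathbb Z\delta$.

They have two consequences.

**(R3)** If $\alpha$ is real and $\mu,\bar\alpha+\mu\in\Phi$, then $\alpha+\gamma$ is a root for some root $\gamma$ over $\mu$.

This is immediate from (R2) unless $\mu$ and $\bar\alpha+\mu$ are both long. In that case $\alpha$ is long too, and the second part of (R2) applies.

**(R4)** For any base of $\Phi$, a root vector over a positive root is a Lie monomial in root vectors over simple roots. The monomial can be taken left-normed and starting with any one of these vectors. The same holds for negative roots.

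This follows from (R1), (R3) and the Jacobi identity.

**Lemma 4.1.** Let $\gamma_1,\dots,\gamma_k$ be real roots whose sum $\alpha$ is a root, with no nonempty subsum in $\mathbb Z\delta$. They can be reordered, keeping $\gamma_1$ first, so that all partial sums are real roots.

*Proof.* Some $(\alpha,\gamma_j)$ is positive. If $k>1$, then $\alpha-\gamma_j$ is a real root. By induction, $\mathfrak g_\alpha$ is spanned by a Lie monomial in the $k$ root vectors. It is a combination of left-normed monomials starting with the first vector, and one of these is nonzero. ∎

Let $L=[\mathfrak g,\mathfrak g]/\text{centre}$. By [K, Theorems 7.4, 8.3], $L$ is the fixed subalgebra of $\mathfrak s\otimes\mathbb C[\xi^{\pm1}]$ under $X f(\xi)\mapsto\sigma(X)f(\zeta^{-1}\xi)$. Here $\mathfrak s$ is simple, $\sigma$ is a diagram automorphism of order $r$, and $\zeta$ is a primitive $r$-th root of unity. Multiplication by $\xi^{\pm r}$ commutes with brackets.

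Say that $H\in\mathfrak g_{k\delta}$ *acts on* $\mu\in\Phi$ if it does not commute with the root spaces over $\mu$.

**Lemma 4.2.** Take any base $\beta_1,\dots,\beta_n$ of $\Phi$, and define $\omega_j,d_j$ as in §1. For each $k>0$, the space $\mathfrak g_{k\delta}$ has a basis $\{H_{j,k}:d_j\mid k\}$, and the following hold.

(a) For real $\alpha$, a nonzero element of $[\mathfrak g_\alpha,\mathfrak g_{k\delta-\alpha}]$ has zero $H_{j,k}$-coefficient if $\omega_j(\alpha)=0$. The coefficient is nonzero if $\omega_j(\alpha)=\pm1$.

(b) Whether $H\in\mathfrak g_{k\delta}$ commutes with $\mathfrak g_\alpha$ depends only on $\pm\bar\alpha$. If $l\neq j$ and $d_l\mid k$, then $H_{j,k}$ acts on $\beta_l$ exactly when $\beta_j,\beta_l$ are adjacent.

(c) There is an automorphism $\tau_j$ of $L$ that is the identity on imaginary root spaces and maps $\mathfrak g_\alpha$ to $\mathfrak g_{\alpha+d_j\omega_j(\alpha)\delta}$.

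*Proof.* After applying a lift of a Weyl group element, we may assume that each $\beta_j$ is the restriction of a simple root $o_j$ of $\mathfrak s$. The $\sigma$-orbit $O_j$ of $o_j$ has $r/d_j$ elements. Identify the Cartan subalgebra of $\mathfrak s$ with its dual, and put
$$H_k(\gamma)=\sum_{e=0}^{r-1}\zeta^{-ek}\sigma^e(\gamma)\,\xi^k,\qquad H_{j,k}=H_k(o_j).$$
The $H_{j,k}$ with $d_j\mid k$ form a basis of $\mathfrak g_{k\delta}$. Let $\gamma$ be a root of $\mathfrak s$ restricting to $\bar\alpha$.

The bracket in (a) is spanned by $H_k(\gamma)$. The number of simple summands of $\gamma$ lying in $O_j$ is $|\omega_j(\alpha)|$. This gives (a).

An element $H\xi^k$ of $L$ commutes with $\mathfrak g_\alpha$ if and only if $(\gamma,H)=0$. Consider $\sum_e\zeta^{-ek}(o_l,\sigma^eo_j)$. If $r\mid k$, its terms are nonpositive. Otherwise both orbits have size $r$, and at most one term is nonzero because the Dynkin diagram has no cycle. This gives (b).

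For (c), fix the Cartan loops, and multiply the $\gamma$-root loops by $\chi_\gamma(\xi)=\prod_e(\zeta^e\xi)^{k_e}$, where $k_e$ is the coefficient of $o_j$ in $\sigma^e\gamma$. This automorphism preserves $L$, because $\chi_{\sigma\gamma}(\xi)=\chi_\gamma(\zeta^{-1}\xi)$. Finally, $\sum_ek_e=d_j\omega_j(\alpha)$. ∎

## 5. Rule 1 and Theorem 1(a)

Let $\ell$ be the largest SL word of degree $\delta$. List its Lyndon prefixes as $z_1,z_2,\dots,\ell$, and write $z_{t+1}=z_tg_t$. Thus $z_1$ is the smallest letter.

Put $G_t=G(z_t)$ and $G=G(\ell)$. Then $G_t\subset G_{t+1}\subset G$ and $g_t\in G_{t+1}$. The members of $G$ are real, since they exceed $\ell$ and have length at most $h$.

**Lemma 5.1.** If $g$ and $z_jg$ lie in $G$, and $t>j$, then $z_tg$ is neither a member of $G$ nor $z_{t+1}$.

*Proof.* Otherwise $z_tg$ is an SL word of length at most $h$. Its degree
$$(z_jg)+g_j+\dots+g_{t-1}$$
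is a sum of at least two members of $G$.

If this degree is real, Lemma 4.1 puts its root space in $[\mathfrak m_\ell,\mathfrak m_\ell]$. This contradicts Lemma 2.1(d).

If it is $\delta$, then by (R2) some summand $\gamma$ has $\delta-\gamma$ a root. Lemma 4.1 gives $\mathfrak g_{\delta-\gamma}\subset\mathfrak m_\ell$. Then $0\ne[\mathfrak g_\gamma,\mathfrak g_{\delta-\gamma}]\subset\mathfrak m_\ell$, contradicting the maximality of $\ell$. ∎

By Lemma 2.1(b), a member of $G$ that is not a letter has the form $z_jg$, where $z_j$ is its longest proper Lyndon prefix and $g\in G$. Call it a *child* of $g$. By Lemma 5.1, each word has at most one child. So for each letter $a\ne z_1$, the members of $G$ ending in $a$ form a single line of descent.

Let $f_t^a$ be the longest member of $G_t$ ending in $a$, and put
$$B_t=\{z_t\}\cup\{f_t^a:a\ne z_1\}.$$

**Lemma 5.2.** We have $f_{t+1}^a=z_t^kf_t^a$ for some $k\ge0$, and $g_t$ is one of the $f_{t+1}^a$. The degrees of $B_t$ form a $\mathbb Z$-basis of $Q$. In this basis, each member of $G_t$ has nonpositive $z_t$-coordinate, and its other coordinates are nonnegative.

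*Proof.* Each member of $G_{t+1}\setminus G_t$ has longest proper Lyndon prefix $z_t$. This gives the first claim.

The word $g_t$ has no child $z_jg_t$ in $G_{t+1}$. Indeed, Lemma 5.1 excludes $j<t$, and $z_tg_t$ is not an exit. This gives the second claim.

Since $B_1=I$ and $z_t=z_{t+1}-g_t$, each $B_t$ is a basis.

Let $K_t$ be the cone spanned by $-z_t$ and the $f_t^a$. Then $K_{t+1}$ contains $-z_t=g_t-z_{t+1}$, hence all $f_{t+1}^a-kz_t$ with $k\geq 0$. So it contains $K_t$ and $G_{t+1}\setminus G_t$. By induction, $G_t\subset K_t$. ∎

Each member of $B_{t+1}$ is a concatenation of members of $B_t$. Hence $\ell$ is a concatenation of members of $B_t$. Let $M_t$ be the multiset of these factors. Its smallest member is $z_t$.

**Lemma 5.3.** Rule 1 passes successively through $M_1,M_2,\dots,\{\ell\}$.

*Proof.* The multiset $M_{t+1}$ arises from $M_t$ by prefixing all copies of $z_t$ to other members. Each copy of $f_t^a$ becomes $f_{t+1}^a$, and then at least one copy of $g_t$ becomes $z_{t+1}$. All intermediate words are SL, so Rule 1 permits these merges.

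If $z_tf_{t+1}^a>z_{t+1}$, then the degree of this word is not a root. To see this, note that both words are exits of $z_t^\infty$, so the first is an exit of the second. If its degree were a root, (R1) and (W1) would give an SL word $\gg z_{t+1}$ of that degree. By Lemmas 2.1(c) and 5.2, its $z_{t+1}$-coordinate would be nonpositive. But this coordinate is 1.

So the permitted merges with result larger than $z_{t+1}$ are exactly those leading up to the $f_{t+1}^a$. Rule 1 always chooses the largest result, so it performs these first. It then forms $z_tg_t$ until the copies of $z_t$ run out. ∎

While copies of $z_t$ remain, the number of distinct words is at least that in $M_t$. From $M_t$ to $M_{t+1}$, this number drops by one if $g_t\notin M_{t+1}$, and is otherwise unchanged. In either case, $M_{t+1}\cup\{g_t\}$ spans the same lattice as $M_t$.

Thus for each $i$ there is a $t$ with
$$p_i=z_t,\qquad v_i=g_t,\qquad q_i:=p_iv_i=z_{t+1}=\min A_i,\qquad A_i\sqcup\{v_i\}\subset B_{t+1}.$$
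Moreover, $\delta$ is a positive combination of all members of $A_i$. Also $q_1=\ell$, and $q_i\le p_{i-1}$ for $i>1$.

If $f_t^a\notin M_t$, then $f_{t+1}^a\notin M_{t+1}$. So the $v_i$ have distinct last letters.

Put $Q_{i-1}=\mathbb ZA_i$ and $Q_n=Q$. Then $Q_0=\mathbb Z\delta$ and $Q_i=Q_{i-1}\oplus\mathbb Zv_i$. Call an element of $\Phi$ positive if its last nonzero coordinate in the basis $\bar v_1,\dots,\bar v_n$ is positive.

A sum of positive roots lies in $\bar Q_i$ only if every summand does. So the simple roots can be numbered in such a way that $\beta_1,\dots,\beta_i$ is a base of $\Phi_i=\Phi\cap\bar Q_i$. Since $\Phi_i$ generates $\bar Q_i$, we have $\beta_i\equiv\bar v_i\pmod{\bar Q_{i-1}}$.

For $1\le i<n$, the images of $A_{i+1}$ are $i+1$ roots spanning $\bar Q_i$. Their only linear relation involves all of them, so they cannot be split into two orthogonal sets. Hence every $\Phi_i$ is irreducible. Since the Dynkin diagram of $\Phi$ is a tree, Theorem 1(a) follows.

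## 6. Rule 2 and Theorem 1(b)

Fix $i$, and drop it from $p_i,v_i,q_i,A_i,c_i,d_i$. Keep $t$ as above, and put $A'=A\setminus\{q\}$.

Choose a linear map $\Psi:Q\to\mathbb R$ that is $0$ on $A$, $1$ on $v$, and greater than $1$ on the rest of $B_{t+1}$. Choose its values on $B_{t+1}\setminus A$ linearly independent over $\mathbb Q$. Then $\ker\Psi=Q_{i-1}$, $\Psi=\omega_i$ on $Q_i$, and $\Psi(p)=-1$.

**Lemma 6.1.** Each $g\in G(q)$ either lies in $A'$ or has $\Psi(g)\ge1$. If $\Psi(g)=1$ and $g\ne v$, then $p+g$ is a nonempty sum of members of $A'$.

*Proof.* Both claims are clear for $g\in B_{t+1}$. Otherwise $g$ has a child $z_jg\in G(q)$ with $j\le t$, and
$$p+g=(z_jg)+g_j+\dots+g_{t-1}.$$
By Lemma 5.2, $\Psi$ is nonnegative on each summand. So $\Psi(g)\ge1$, which proves the first claim. If equality holds, each summand has $\Psi=0$, and so lies in $A'$ by the first claim. ∎

Let $R$ be the set of SL words with $\Psi<0$. By Lemmas 2.1(c) and 6.1, all words in $R$ are smaller than $q$. Write $\eta_k=px_1\cdots x_k$.

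**Step 1: Rule 2 does not get stuck.** There is $x\in A$ such that $\eta_k-x$ is a root: take $x=x_k$, or $x=q$ if $k=0$.

If $i=1$, then $x=\ell$. By (R2), $\eta_k+\delta$ is a root, and $d_1=1$.

If $i>1$, the members of $A$ are real. If one of them pairs negatively with $\eta_k$, use (R1). Otherwise all are orthogonal to $\eta_k$, because $(\eta_k,\delta)=0$. Reflecting $\eta_k-x$ in $x$ then shows that $\eta_k+x$ is a root.

**Step 2: each $\eta_k$ is SL, and no word of $R$ is $\gg\eta_k$.** This holds for $k=0$. Assume it for $\eta=\eta_k$, and put $x=x_{k+1}$. Since $\eta<q\le x$, the word $\eta x$ is Lyndon, and $\mathrm{SL}(\eta+x)\ge\eta x$.

Suppose that a word of $R$ is $\gg\eta x$. By Lemma 2.1(c), some exit of $\eta x$ lies in $R$. By induction it is not an exit of $\eta$. So it equals $\eta g$, where $g$ is an exit of $x$. Then $g\in G(q)$ and $\Psi(g)<1$, so $g\in A$. But $g>x$ and $\eta+g$ is a root, contradicting Rule 2.

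Hence no such word exists. In particular, $\mathrm{SL}(\eta+x)=\eta x$. This completes the induction, and shows that
$$\text{every SL word larger than }c\text{ has }\Psi\ge0.\tag{2}$$
Also $px_1<q$ gives $x_1<v$. So $v$ is an exit of $x_1$, and $q$ is an exit of $c$.

**Step 3: if $d\mid k$ and $k>0$, some $\eta_e$ has degree $k\delta-v$, and $x_{e+1}<v$.** For $i=1$ this is clear, since $\eta_e=p\ell^e$. Let $i>1$.

Let $u=\eta_e$ be the last of these words with $|u|<kh$, and put $x=x_{e+1}$. By Lemma 4.2(c), $k\delta-u$ and $u+x-k\delta$ are real roots. Their heights are nonnegative, so both are positive. Let $v'$ and $y$ be their words.

Then $x=y+v'$ in degree, and $y\in R$, so $y<x$. Convexity gives $v'>x$. Since $|v'|<|x|\le|q|$, the word $v'$ is a concatenation of members of $G(q)$. Since $\Psi(v')=1$, one factor has $\Psi=1$ and all others lie in $A'$.

Suppose there are other factors. Apply Lemma 4.1, starting with the factor that has $\Psi=1$. It gives a factor $x'\in A'$ for which $v'-x'$ is a root. Then $u+x'=k\delta-(v'-x')$ is a root. But $x'$ is shorter than $x$, hence larger, which contradicts Rule 2. So $v'\in G(q)$.

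Suppose $v'\neq v$. By Lemma 6.1, $p+v'$ is a nonempty sum of members of $A'$. We have
$$k\delta=(p+v')+x_1+\dots+x_e .$$
The set $A$ is linearly independent, and the expansion of $\delta$ involves $q$. So some $x_l$ equals $q=pv$. For the last such $l$,
$$k\delta-v=\eta_{l-1}+(p+v')+x_{l+1}+\dots+x_e .$$
The left side is a real root. The right side is $\eta_{l-1}$ plus a nonempty sum of members of $A'$.

No nonempty subsum lies in $\mathbb Z\delta$: those containing $\eta_{l-1}$ have $\Psi=-1$, and the others do not involve $q$. By Lemma 4.1, $\eta_{l-1}+x'$ is a root for some $x'\in A'$. Since $x'>q=x_l$, this contradicts Rule 2. So $v'=v$.

**Step 4: periodicity.** The automorphism $\tau_i^{-1}$ fixes the degrees in $A$, and adds $d\delta$ to roots with $\Psi=-1$. So Rule 2 makes the same choice at degrees $\gamma$ and $\gamma+d\delta$. By Step 3, it passes through $d\delta-v$ and $2d\delta-v$. Hence $c=u_iw_i^\infty$, with the stated degrees.

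**Step 5: standardness.** Let $u$ be as in Step 3. Since $v$ is an exit of $x_{e+1}$, the word $uv=\ell_i(k)$ is an exit of $c$. A larger word of the same degree is $\gg c$ and is not an exit. So Lemma 2.1(d) gives
$$\mathfrak n_{>uv}\cap\mathfrak g_{k\delta}\subset[\mathfrak m_c,\mathfrak m_c].$$

If SL words $y,y'>c$ satisfy $y+y'=k\delta$, then (2) puts both degrees in $Q_{i-1}$. Imaginary root spaces of $\mathfrak n$ commute. So by Lemma 4.2(a), the $H_{i,k}$-coefficient vanishes on $\mathfrak n_{>uv}\cap\mathfrak g_{k\delta}$. It does not vanish on $[E_u,E_v]$, which represents $uv$. Thus $uv$ is SL.

**Step 6: conclusion.** For fixed $k$, the words $\ell_i(k)$ with $d_i\mid k$ have distinct last letters. Their number is $\dim\mathfrak g_{k\delta}$. So they are all the SL words of degree $k\delta$.

As exits of $c_i$, the words $\ell_i(k)$ decrease with $k$, and
$$p_i<c_i<\ell_i(k)\le q_i,\qquad q_i\le p_{i-1}\quad(i>1).\tag{3}$$
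This gives the stated order.

Finally, each proper prefix of $v$ is a prefix of $c$. A Lyndon word has no proper suffix that is also a prefix. So $u$ is the longest proper Lyndon prefix of $uv$. Theorem 1(b) is proved. ∎

## 7. Theorems 2(a) and 1(c)

The brackets used in Step 5, together with Lemma 4.2(a), give
$$\operatorname{span}\{E_{\ell_j(k)}:j\le i,\ d_j\mid k\}=\operatorname{span}\{H_{j,k}:j\le i,\ d_j\mid k\}.\tag{4}$$

Say that an imaginary SL word $z$ acts on $\mu$ if $E_z$ does. Let $x,y$ be SL words over $-\mu,\mu$ with $x+y=\deg z$. By invariance of the form, $z$ acts on $\mu$ if and only if $E_z$ occurs in $[E_x,E_y]$. In particular, by (4), $\ell_j(k)$ acts on $\beta_j$.

**Lemma 7.1.** Let $\mu\in\Phi^+$. List the SL words over $-\mu$ as $x_0,x_1,\dots$ and those over $\mu$ as $y_0,y_1,\dots$, by increasing length. Then
$$x_0<x_1<\cdots<y_1<y_0,$$
and every imaginary word acting on $\mu$ is smaller than all $y_k$.

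*Proof.* The degree $x_0+y_0$ is the spacing of both sequences. Choose $E_z$ occurring in $[E_{x_0},E_{y_0}]$. Let $i$ be the largest index in the support of $\mu$. Then $x_0<c_i<z$ by (2), (3) and (4). Convexity gives $z<y_0$. Since $z$ acts on $\mu$, convexity gives inductively
$$x_k<x_{k+1}<z<y_{k+1}<y_k.$$

If $z'$ acts on $\mu$, its degree is a multiple of the spacing. So $E_{z'}$ occurs in some $[E_{x_0},E_{y_l}]$, and $z'<y_l$. By convexity, $z'<\mathrm{SL}(y_l+k\deg z')$ for all $k\ge0$. The last claim follows. ∎

This proves Theorem 2(a).

For an imaginary SL word $m$, let $T_m$ be the set of $\mu\in\Phi^+$ over which some SL word is smaller than $m$. By Lemma 7.1, if $\mu\in T_m$, then all sufficiently long SL words over $\pm\mu$ are smaller than $m$, and $m$ does not act on $\mu$.

**Lemma 7.2.** A root of $\Phi^+$ lies in $T_m$ if and only if all simple roots in its support do.

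*Proof.* Let $\mu,\mu',\mu+\mu'\in\Phi^+$. By (R3), any additive triple in $\Phi$ lifts to an additive triple of arbitrarily high real roots. By convexity, $\mu+\mu'$ lies in $T_m$ if both summands do, and does not if neither does. If $\mu$ and $\mu+\mu'$ lie in $T_m$, convexity applied to $(\mu+\mu')+(-\mu)$ gives $\mu'\in T_m$.

So $\mu+\mu'\in T_m$ exactly when both summands are in $T_m$. Now use induction on height. ∎

The word $m_i$ is well defined, that is, $d_{j(i)}\mid d_i$. Indeed, $d_1=1$, the simple roots with $d_j=1$ form a connected subdiagram, and $j(i)$ lies on the path from $i$ to $1$.

Moreover, **$m_i$ is the largest imaginary word acting on $\beta_i$.** For $i=1$ this is clear. For $i>1$, a word acting on $\beta_i$ has degree in $d_i\mathbb Z\delta$. The claim then follows from (4), Lemma 4.2(b) and the order in Theorem 1(b).

**Proposition 7.3.** We have $c_i=\eta\,m_i^\infty$, where all the words $\eta m_i^k$ are SL words over $-\beta_i$ and begin with $p_i$. For an imaginary SL word $m$, we have $\beta_i\in T_m$ if and only if $m>m_i$.

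*Proof.* For $i=1$, take $\eta=p_1$. Let $i>1$.

Viewed as a word over $A_i$, the word $w_i$ has a rotation that is a power of a Lyndon word $z$. So $c_i=\eta z^\infty$, with $\eta$ one of the words $\eta_e$ of §6. The word $z$ is imaginary and SL. Since $\eta z$ is SL, $z$ acts on $\bar\eta$. We claim that
$$[E_\eta,E_x]=0\quad\text{for every SL word }x>z\text{ with degree in }Q_{i-1}.\tag{5}$$
Otherwise $\mathrm{SL}(\eta+x)\ge\eta x>\eta z^\infty$, contradicting (2).

Let $\mathfrak u\subset L$ be the sum of the root spaces over $\Phi_{i-1}^+\setminus T_z$. By (5) and multiplication by powers of $\xi^r$, the vector $E_\eta$ commutes with $\mathfrak u$. By Lemma 7.2, root vectors over $\Phi_{i-1}^+$ normalize $\mathfrak u$.

By (R4) and (R1), there are root vectors $Y_1,\dots,Y_k$, over simple roots of $\Phi_{i-1}$, such that
$$X=[\cdots[E_\eta,Y_1],\dots,Y_k]$$
is a nonzero root vector over $-\beta_i$. Inductively, every partial bracket commutes with $\mathfrak u$. So no $Y_l$ lies in $\mathfrak u$, and each lies over $T_z$.

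We recover $E_\eta$ from $X$ by bracketing with the opposite root vectors, which commute with $E_z$. Hence $z$ acts on $\beta_i$, and $z\le m_i$.

Since $m_i$ acts on $\beta_{j(i)}$, Lemma 7.1 gives $\beta_{j(i)}\notin T_z$. But if $k>0$, then $Y_k$ must lie over $\beta_{j(i)}$, the only earlier neighbour of $\beta_i$. So $k=0$ and $\bar\eta=-\beta_i$. Now (5) gives $z\ge m_i$. Hence $z=m_i$.

For the last claim, if $m\le m_i$, then $\beta_i\notin T_m$ by Lemma 7.1. Conversely, long words $\ell_i(k)$ have the form $\eta m_i^ey$, with $y$ an exit of $m_i$ and $e$ large. The suffix $m_i^ey$ is an SL word over $\beta_i$. If $m>m_i$, then $m>m_i^\infty$, so $m>m_i^ey$ for large $e$. ∎

Since $\deg m_i=\deg w_i$, Theorem 1(c) follows.

## 8. Proof of Theorem 2(b)

Put $\alpha_k=\alpha+ks\deg m$. In each case we use an automorphism $\tau$ of $L$ carrying $\mathfrak g_{\alpha_k}$ to $\mathfrak g_{\alpha_{k+1}}$. Throughout, $k$ is large and constants are independent of $k$.

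### The case $\bar\alpha\in-\Phi^+$

Take $\tau=\tau_i^{-1}$, with $\Psi$ as in §6 and $\eta$ as in Proposition 7.3. By (R4), $\mathfrak g_\alpha$ is spanned by a monomial in root vectors over the $-\beta_l$ with $l\le i$. Exactly $s$ of them lie over $-\beta_i$.

For $l<i$, high roots over $-\beta_l$ have words at least $p_l>c_i$. By moving powers of $\xi^r$ between the vectors, we may assume that all those with $l<i$ have such words. Applying $\tau^k$ then gives
$$\mathrm{SL}(\alpha_k)\ge U_k:=\eta m^{k-C}$$
for a constant $C$.

So $\mathrm{SL}(\alpha_k)$ is a concatenation of copies of $U_k$ and members of $G(U_k)\subset G(c_i)$. We have $\Psi(\alpha_k)=-s$ and $\Psi(U_k)=-1$. By (2), there are at least $s$ copies of $U_k$. Since $\operatorname{ht}\alpha_k-s|U_k|$ is constant, there are exactly $s$. The other factors therefore have $\Psi=0$ and bounded total length.

Up to nonzero scalars, $\tau$ sends $E_{U_k}$ to $E_{U_{k+1}}$ and fixes the vectors of the other factors. By (W2), $\mathrm{SL}(\alpha_{k+1})$ is at least the word obtained from $\mathrm{SL}(\alpha_k)$ by replacing each factor $U_k$ with $U_{k+1}$.

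Record the sequence of factors, writing $U_k$ as a fixed smallest symbol. These sequences lie in a finite set and weakly increase with $k$. So they are eventually constant, which gives the formula.

### The case $\bar\alpha\in\Phi^+$

Let $K$ be the support of $\bar\alpha$, and $J=\{l\in K:m_l=m\}$. Put $\lambda=\sum_{l\in J}\omega_l$ and $\tau=\prod_{l\in J}\tau_l$. Then $\tau$ adds $\lambda(\gamma)\deg m$ to each root $\gamma$.

By Lemma 7.2 and Proposition 7.3, a root of $\Phi^+$ supported in $K$ lies in $T_m$ exactly when $\lambda$ vanishes on it. So $\mathrm{SL}(\alpha_k)>m$, and it is a concatenation of members of $G(m^\infty)$.

*Every factor is real and lies over a root of $\Phi^+$ supported in $K$.* Let $m$ belong to the family $\ell_j$. By (2) and (3), a factor over a negative root is supported in $\{1,\dots,j-1\}$. So every factor has $\omega_l\ge0$ for $l\ge j$. It follows that every factor has $\omega_l=0$ for $l\ge j$ outside $K$.

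If $m=\ell$, this proves the claim, because $j=1$ and no imaginary word exceeds $\ell$.

Otherwise $1\notin K$. Since $K$ is connected, every $l\in K$ other than $\min K$ has $j(l)\in K$. Hence $j=j(\min K)\notin K$, and no index below $j$ is adjacent to $K$. So a real factor is supported either in $K$ or below $j$.

Factors supported below $j$ commute with all root spaces supported in $K$. So do imaginary factors, since they exceed every $m_l$ with $l\in K$. By (W2), some bracket of all the factors is nonzero. So neither kind occurs, and the claim is proved.

*Exactly $s$ factors have unbounded length.* By the claim, the number of factors is bounded. Those with $\lambda=0$ lie over $T_m$ and exceed $m$, so they have bounded length. There are at most $s$ others.

By (R4) and the Jacobi identity, $\mathfrak g_\alpha$ is spanned by a monomial in $s$ root vectors, each with $\lambda=1$ and support in $K$. Apply $\tau^k$. This shows that $\mathrm{SL}(\alpha_k)$ is at least some SL word that exceeds $m$ and has length $k|m|+O(1)$.

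By Lemma 2.1(a), the first factor of $\mathrm{SL}(\alpha_k)$ then has length at most $k|m|+O(1)$. It is the smallest factor, hence the longest. Since $\operatorname{ht}\alpha_k=sk|m|+O(1)$, there are exactly $s$ factors with $\lambda>0$. Each has $\lambda=1$ and the form $m^{k-C}y$, where $C$ is a constant and $y$ is an exit of $m^\infty$ of bounded length.

*Stabilization.* Such a factor $g$ equals $mg'$ with $g'$ an SL word. So $m$ acts on $\bar g$. Hence $\tau E_g$ is a nonzero multiple of $[E_m,E_g]$, which represents $mg$. The vectors of the other factors are fixed up to scalars.

By (W2), $\mathrm{SL}(\alpha_{k+1})$ is at least the word obtained by prefixing $m$ to each of these $s$ factors. As in the first case, the sequences of factors, with $m^{k-C}$ written as a fixed symbol, lie in a finite set and weakly increase. So they stabilize. ∎
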